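\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Smin}{S_{\min}}

\title{Boundedness and minimality of mixed quotients of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A mixed surface is the minimal resolution of $(C\times C)/G$, where $G$ is a finite group containing elements that exchange the factors. We bound $|G|$ and the genus of $C$ linearly in $\chi$ for all mixed surfaces of general type, with no assumption on the fixed locus. Thus $p_g$ and $q$ alone determine a finite, effectively bounded list of families. Their minimal models satisfy $K^2\leq 8\chi$, with equality only for free actions.

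In the quasi-\'etale case we extend the minimality theorem of Frapporti and Pignatelli to all surfaces with infinite fundamental group, and give a necessary and sufficient condition for minimality in every positive-dimensional family. We then remove the hypothesis $K^2>0$ from their classification for $p_g=0$, up to finitely many possible isolated surfaces.
\end{abstract}
\maketitle

\section*{Introduction}

Since the work of Catanese \cite{Cat00}, quotients of products of two curves have supplied many of the known surfaces of general type with small invariants. They are described by finite groups, so one can search for them systematically. The searches need more input than the birational invariants $p_g$ and $q$, typically the value of $K^2$ on a resolution of the quotient. That resolution may be far from minimal, and one does not know in advance which values to try. For diagonal actions this difficulty is discussed by Bauer and Pignatelli in \cite{BP16}. Here we study it for mixed actions.

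Let $C$ be a smooth complex projective curve of genus $g\geq2$, and let $G\subset\Aut(C\times C)$ be a finite group not contained in $\Aut(C)^2$. Put $G^0=G\cap\Aut(C)^2$. We always assume that $G^0$ acts faithfully on both factors; every quotient of general type has such a presentation \cite{Cat00,Fra13}. The minimal resolution $S$ of $X=(C\times C)/G$ is a \emph{mixed surface}. It is \emph{quasi-\'etale} (q.e.) if $G$ acts freely outside a finite set. The curve $C'=C/G^0$ has genus $q(S)$ \cite[Proposition 1.7]{Pig20}. We write $r$ for the number of branch points of $C\to C'$, and $\chi=\chi(\OO_S)$.

The main result of Frapporti and Pignatelli \cite{FP15} is an algorithm listing the mixed q.e.\ surfaces with given $p_g$, $q$ and $K_S^2$. Cancian and Frapporti \cite{CF18} treated, again for given $K_S^2$, the \emph{semi-isogenous} case, in which $G$ may fix curves but $G^0$ acts freely. Our first result needs neither $K_S^2$ nor any hypothesis on the fixed locus.

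\begin{thmA}
Let $S$ be a mixed surface of general type with minimal model $\Smin$. Then $K^2_{\Smin}\leq8\chi$, with equality if and only if $G$ acts freely, and
$$\frac{8(g-1)^2}{|G|}\leq\frac{(24\chi-2K^2_{\Smin})^2}{K^2_{\Smin}}\,.$$
Consequently
$$g-1\leq 34300\,\chi,\qquad |G|\leq 5762400\,\chi\,.$$
In particular the mixed surfaces of general type with given $p_g$ and $q$ form finitely many families, all contained in a finite list computable from $p_g$ and $q$.
\end{thmA}

The constants are not optimized, and they are too large for a practical search. The linear order of growth is optimal, and finiteness fails for surfaces of Kodaira dimension zero (Remark \ref{sharp}).

We turn to minimality. Irregular mixed q.e.\ surfaces of general type are minimal \cite[Theorem 4.5]{FP15}, and so are all mixed surfaces with $q\geq3$ \cite{Pig20}. The minimal models of the surfaces of \cite{CF18} are determined in \cite{Fra20}. For regular mixed q.e.\ surfaces, \cite{FP15} proves minimality for some special baskets of singularities. We allow arbitrary singularities.

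\begin{thmB}
Let $S$ be a mixed q.e.\ surface of general type.
\begin{enumerate}
\item If $\pi_1(S)$ is infinite, then $S$ is minimal.
\item If $q(S)=0$ and $r\geq4$, then every curve contracted by $S\to\Smin$ is exceptional over $X$ or is the image of a fibre of $C\times C\to C$. Moreover, $S$ is not minimal if and only if some reduced fibre of $(C\times C)/G^0\to\bbP^1$ is rational and the types $C_{n,a}$ of the singular points of $(C\times C)/G^0$ on it satisfy $\sum a/n=1$.
\end{enumerate}
\end{thmB}

The last condition can be read from the group data, and it holds in infinitely many families (Example \ref{nonmin}).

A regular mixed surface varies in a family with $r-3$ parameters. By \cite[Theorem A]{FP15}, the mixed q.e.\ surfaces with $p_g=q=0$ and $K_S^2>0$ form $17$ families, of which nine have $r\geq4$. That paper leaves open whether there are further surfaces of general type with $K_S^2\leq0$.

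\begin{thmC}
Every mixed q.e.\ surface of general type with $p_g=0$ and $r\geq4$ is minimal. Hence, with no assumption on $K_S^2$, the positive-dimensional families of mixed q.e.\ surfaces of general type with $p_g=0$ are exactly the nine in Table \ref{nine}.

There are at most finitely many mixed q.e.\ surfaces of general type with $p_g=0$ outside the $17$ families of \cite{FP15}. Each has $r=3$, $g\leq10165$ and finite fundamental group.
\end{thmC}

\begin{table}[!ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$K_S^2$&1&2&2&2&2&3&4&4&8\\ \hline
Signature&$2^3,4$&$2^5$&$2^3,4$&$2^2,3^2$&$2^3,4$&$2^3,8$&$2^5$&$2^5$&$2^5$\\ \hline
$|G|$&32&16&64&36&128&64&32&32&64\\ \hline
\end{tabular}
\caption{The families of \cite[Table 1]{FP15} with $r\geq4$}
\label{nine}
\end{table}

The minimality statement is proved without computer calculations; the table relies on those of \cite{FP15}. We have not been able to decide whether the finite set in Theorem C is empty, so the classification for $r=3$ and $K_S^2\leq0$ remains open.

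Our proofs build on earlier ideas. A rational curve must pass three times through the singular points in the q.e.\ case \cite{BP12,FP15}, and must meet the branch curve many times in the semi-isogenous case \cite{CF18}. The Hodge index theorem is used in \cite{CF18} to count $(-1)$-curves, and the canonical classes of the quotient and of the minimal model are compared in \cite[Section 8]{BP16}. For inequalities of the form $K^2\leq8\chi$ for isotrivial fibrations see \cite{Ser96,Pol10}. Locating $(-1)$-curves in an explicit pluricanonical divisor is classical; Fallucca \cite{Fal26} recently used canonical $\mathbb R$-divisors supported on fibres to obtain a numerical criterion for diagonal actions.

In Section \ref{s1} we recall the geometry of $(C\times C)/G^0$. In Section \ref{s2} we combine the branch curve and the exceptional curves into one divisor $D$, and compute $K(3K+D)$. In Section \ref{s3} we follow this number down to the minimal model and prove Theorem A. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems B and C.

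\section{The intermediate quotient}\label{s1}

Fix $\tau'\in G\setminus G^0$, put $\tau=\tau'^2$, and let $\varphi\in\Aut(G^0)$ be conjugation by $\tau'$. By \cite[Proposition 3.16]{Cat00} we may assume that
$$h(x,x')=(hx,\varphi(h)x')\quad(h\in G^0),\qquad \tau'(x,x')=(x',\tau x)\,.$$
Let $p_1,\dots,p_r\in C'$ be the branch points and $\pp=\sum p_j$. Let $K_j\subset G^0$ be the stabilizer of a point over $p_j$; it is cyclic, of order $m_j$. We call $(m_1,\dots,m_r)$, up to order, the \emph{signature}. By Hurwitz's formula,
\begin{equation}\label{hur}
2g-2=|G^0|\Theta,\qquad \Theta=2g(C')-2+\sum_j\Big(1-\frac1{m_j}\Big)\geq\frac1{42}\,.
\end{equation}

Let $T$ be the minimal resolution of $Y=(C\times C)/G^0$, let $E$ be its reduced exceptional divisor, and let $l$ be the number of components of $E$. The involution $\iota$ induced by $\tau'$ on $Y$ and on $T$ exchanges the two fibrations $\alpha_1,\alpha_2$ over $C'$.

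The following description is in \cite[Theorem 2.1]{Ser96} and \cite[Proposition 2.8]{Pol10}. The fibre of $\alpha_1\colon T\to C'$ over $p_j$ consists of a smooth \emph{central component} $Z_j\cong C/\varphi(K_j)$, of genus $g_j$ and multiplicity $m_j$, and one Hirzebruch--Jung string for each branch point of $C\to Z_j$. Let $\Sigma_j$ be the corresponding set of singular points of $Y$, and put $k_j=|\Sigma_j|$ and $Z'_j=\iota(Z_j)$. Every singular point of $Y$ lies in some $\Sigma_j$.

The string of a point $y$ over $(p_j,p_h)$ joins $Z_j$ to $Z'_h$. Let $-b_1,\dots,-b_\ell$ be its self-intersections, starting from $Z_j$. Then $y$ has \emph{type} $C_{n,a}$, where $n/a=[b_1,\dots,b_\ell]$ and $n$ is the branching index of $C\to Z_j$. The point $\iota(y)$ has type $C_{n,a'}$, where $0<a'<n$ and $aa'\equiv1\bmod n$. We have
\begin{equation}\label{fib}
2g-2=m_j\Big(2g_j-2+\sum_{y\in\Sigma_j}\Big(1-\frac1n\Big)\Big),\qquad Z_j^2=-\sum_{y\in\Sigma_j}\frac an\,.
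\end{equation}
Put
$$\vartheta_y=\frac{a+a'}n+\sum_{i=1}^\ell(b_i-3),\qquad z=\sum_y\frac{a+a'}{2n}=-\sum_jZ_j^2\,.$$
The invariants of $T$ are as follows (\cite[Section 1]{BP12}, \cite[Proposition 4.1]{BP16}):
\begin{equation}\label{inv}
\begin{split}
\chi(\OO_T)&=\frac{(g-1)^2}{|G^0|}+\frac14\sum_y\Big(1-\frac1n\Big)-\frac1{12}\sum_y\vartheta_y,\\
K_T^2&=8\chi(\OO_T)-l-\frac13\sum_y\vartheta_y\,.
\end{split}
\end{equation}
Adjunction gives $K_TE=\sum\vartheta_y+l-2z$, so the $\vartheta_y$ cancel in the combination
\begin{equation}\label{idT}
K_T(3K_T+E)=24\chi(\OO_T)-2l-2z\,.
\end{equation}

\begin{lem}\label{split}
Let $L_1=\alpha_1^*(K_{C'}+\pp)-\sum Z_j$ and $L_2=\iota^*L_1$. Then $\Omega^1_T(\log E)=L_1\oplus L_2$. In particular $K_T+E=L_1+L_2$.
\end{lem}

\begin{proof}
The map $(\alpha_1,\alpha_2)$ is locally toric, so
$$\Omega_T^1\Big(\log\big(E+\sum Z_j+\sum Z'_j\big)\Big)=\alpha_1^*(K_{C'}+\pp)\oplus\alpha_2^*(K_{C'}+\pp)\,.$$
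The residue along $Z_j$ is surjective on the first summand and zero on the second, and symmetrically for $Z'_j$. Take the kernel of these residues.
\end{proof}

In terms of a linearizing coordinate $u$ on the first copy of $C$, the bundle $L_1$ is generated by $du$ away from $E$, and by $du/u$ at the points of $E\setminus\bigcup Z_j$.

\section{The branch locus of a mixed quotient}\label{s2}

The fixed locus of $\iota$ on $T$ consists of a smooth curve $\Phi$, possibly empty or disconnected, and $f$ isolated points. Away from $E$ it is locally the fixed locus of an involution of $C\times C$ exchanging the factors, that is, the graph of an automorphism of $C$.

Let $d$ be the number of singular points of $Y$ fixed by $\iota$. The string of such a point is reversed by $\iota$, together with the curves $Z_j,Z'_j$ at its ends. There are two cases.
\begin{itemize}
\item If the length is odd, then $\iota$ acts nontrivially on the \emph{middle curve} and fixes two of its points. Each of them is either an isolated fixed point or a transversal intersection with $\Phi$. We call the latter an \emph{odd crossing}.
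\item If the length is even, then $\iota$ fixes only the central node and exchanges its branches. So $\Phi$ passes through the node, transversally to both branches. We call this an \emph{even crossing}.
\end{itemize}

\begin{lem}\label{phi}
Let $\Phi_0$ be a component of $\Phi$, of genus $p$, with $s_1$ odd and $s_2$ even crossings. Then
$$E\Phi_0=s_1+2s_2,\qquad K_T\Phi_0=4p-4+s_1,\qquad\Phi_0^2=2-2p-s_1\,.$$
\end{lem}

\begin{proof}
The first formula is clear. Away from $E$, the form $du$ does not vanish on $\Phi_0$. At a crossing, $du/u$ restricts to a form with a simple pole. So $L_1\Phi_0=L_2\Phi_0=2p-2+s_1+s_2$. Now use Lemma \ref{split} and adjunction.
\end{proof}

Let $\epsilon\colon T'\to T$ be the blow-up of the isolated fixed points, and let $\pi\colon T'\to W=T'/\iota$ be the quotient. The surface $W$ is a resolution of $X$, not necessarily minimal. The branch divisor of $\pi$ is the disjoint union of the image $B$ of $\Phi$ and of a divisor $N$ consisting of $f$ disjoint $(-2)$-curves. Let $\hat E$ be the reduced image of the strict transform of $E$. The curves contracted by $W\to X$ are the components of $\hat E+N$. We reserve the word \emph{exceptional} for these curves, and denote their number by $l_W$.

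\begin{defi}
We set $D=\frac12B+\hat E+\frac32N$.
\end{defi}

The coefficients are suggested by the discriminant of the $2$-web which the two fibrations induce on $W$. Since $B+N$ is divisible by $2$ in $\mathrm{Pic}(W)$, \emph{the class of $D$ is integral}. We have
\begin{equation}\label{pull}
\pi^*K_W=\epsilon^*(K_T-\Phi),\qquad\pi^*B=2\epsilon^*\Phi,\qquad\pi^*(\hat E+\tfrac12N)=\epsilon^*E,
\end{equation}
and the double cover formula \cite[V.22]{BHPV} gives
\begin{equation}\label{chiT}
\chi(\OO_T)=2\chi+\tfrac14(K_T\Phi-f)\,.
\end{equation}

\begin{prop}\label{idW}
$K_W(3K_W+D)=24\chi-2l_W-d-z$.
\end{prop}

\begin{proof}
Let $s_1,s_2$ count the crossings on all of $\Phi$. Using $K_WN=0$ and \eqref{pull}, and then \eqref{idT}, \eqref{chiT} and Lemma \ref{phi}, we get
\begin{align*}
2K_W(3K_W+D)&=(K_T-\Phi)(3K_T+E-2\Phi)\\
&=K_T(3K_T+E)-6K_T\Phi+(K_T\Phi+2\Phi^2)-E\Phi\\
&=48\chi-6f-2l-2z-2s_1-2s_2\,.
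\end{align*}
If $d_1$ is the number of invariant strings of odd length, then $2d_1=f+s_1$, $d=d_1+s_2$ and $2l_W=l+d_1+2f$. Hence $2l_W+d=l+3f+s_1+s_2$.
\end{proof}

\begin{lem}\label{rat}
Let $R\subset W$ be a smooth rational curve with $R^2<0$.
\begin{enumerate}
\item If $R$ is not a component of $D$, then $DR\geq3$.
\item If $R\subset B$, then $DR\geq2$ and $R^2=4-2s_1$, where $s_1\geq3$ is the number of odd crossings on its preimage.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\tilde R$ be the normalization of $\pi^{-1}(R)$. Suppose that a component of $\tilde R$ maps into a fibre of some $\alpha_i$. Its image $Z\subset T$ is not $\iota$-invariant, so it is birational to $R$. Then $Z$ is a rational quotient of $C$, so $C\to Z$ has at least three branch points. Hence $DR\geq EZ\geq3$.

Otherwise both subsheaves $L_i(-E)\subset\Omega_T^1$ map nontrivially to $\Omega^1_{\tilde R}$ on every component. Therefore
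$$(K_T-E)\tilde R\leq2\deg K_{\tilde R}\leq-8+2(B+N)R\,.$$
By \eqref{pull} the left side is $(2K_W+B-2\hat E-N)R$. Thus $DR\geq4+K_WR\geq3$.

(2) By Lemma \ref{phi}, $R^2=4-2s_1$, which forces $s_1\geq3$. Moreover $DR=\frac12R^2+s_1+2s_2=2+2s_2$.
\end{proof}

\section{The main inequality}\label{s3}

From now on $S$ is of general type. Factor $W\to S\to\Smin$ into blow-downs. For each blow-down $t$, let $R_t\subset W$ be the strict transform and $e_t$ the total transform of the contracted curve. Let $P$ be the pull-back of $K_{\Smin}$ to $W$, so that $K_W=P+\sum e_t$.

Recall that $e_te_{t'}=-\delta_{tt'}$, that $e_tR_t=-1$, and that $e_tR\geq0$ for every other irreducible curve $R$. Also $R_t=e_t-\sum_{t'\to t}e_{t'}$, where $t'\to t$ means that the centre of $t'$ lies on the image of $R_t$. The integers $\mu_t=De_t$ therefore satisfy
\begin{equation}\label{prox}
\mu_t=DR_t+\sum_{t'\to t}\mu_{t'}\,.
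\end{equation}
Let $d_0$ be the number of singular points of $Y$ with smooth image in $X$. They are fixed by $\iota$.

\begin{lem}\label{exc}
If $R_t$ is exceptional, then $\mu_t\geq0$. Moreover
$$\sum_{R_t\text{ exceptional}}(\mu_t-1)\geq-d_0\,,$$
and the $d_0$ points above have type $C_{n,n-1}$.
\end{lem}

\begin{proof}
First consider the curves contracted by $W\to S$. Strings that are not invariant map isomorphically to $W$. The image of an invariant string is a chain, whose first curve is the image of the middle curve or of the central pair; let $-b$ be their self-intersection on $T$. For odd length the first curve has self-intersection $-(b+f_y)/2$, where $f_y$ is the number of isolated fixed points on the string. For even length it has self-intersection $1-b$. The other self-intersections are unchanged.

So contractions occur only if $b=2$ and the string has no isolated fixed point. In that case $B$ has intersection number $2$ with the first curve and misses the others. The curves are contracted in order, and all contracted curves after the first are $(-2)$-curves on $W$. By \eqref{prox}, each has $\mu_t=1$, except that the last curve of the chain, if contracted, has $\mu_t=0$. The whole chain is contracted exactly when the image point of $X$ is smooth, and then all the $b_i$ equal $2$. These curves contribute $-d_0$ to the sum.

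Let $\Lambda$ be the pull-back to $W$ of $K_X+\frac12B_X$, where $B_X$ is the image of $B$. The pull-back of $K_X+\frac12B_X$ to $C\times C$ is $K_{C\times C}$. Hence $\Lambda$ is nef, and positive on all non-exceptional curves. Write $\Lambda=K_W+\Delta$, where $\Delta-\frac12B$ is exceptional. The pair $(X,\frac12B_X)$ is klt \cite[Proposition 5.20]{KM98}, so all coefficients of $\Delta$ are less than $1$, and $\Delta\leq D$. Since $S\to X$ is the minimal resolution, the push-forward of $\Delta$ to $S$ is effective.

Now let $R_t$ be exceptional and not contracted by $W\to S$. Let $\beta\geq0$ and $c\in\{1,\frac32\}$ be its coefficients in $\Delta$ and $D$. The divisor $e_t$ contains the transform of a $(-1)$-curve of $S$, which is not exceptional. Hence
$$0<\Lambda e_t=-1-\beta+(\Delta-\beta R_t)e_t\leq-1+(D-cR_t)e_t=\mu_t+c-1\,.$$
As $\mu_t$ is an integer, $\mu_t\geq1$ if $R_t\subset\hat E$, and $\mu_t\geq0$ if $R_t\subset N$.

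Suppose $R_t\subset N$ and $\mu_t=0$. Since $R_t^2=-2$, we have $R_t=e_t-e_{t'}$ for some $t'$, and $R_{t'}R_t=1$. From $DR_t=-2$ we get $\mu_{t'}=2$. All exceptional curves have $\mu\geq0$, so \eqref{prox}, Lemma \ref{rat} and induction give
\begin{equation}\label{nonexc}
\mu_{t''}\geq DR_{t''}\geq2\quad\text{whenever $R_{t''}$ is not exceptional.}
\end{equation}
Thus $R_{t'}$ is a component of $D$, by Lemma \ref{rat}(1). It meets $N$, so it lies in $\hat E$ and is not contracted by $W\to S$. Distinct components of $N$ are disjoint, so they give distinct indices $t'$. The term $\mu_{t'}-1=1$ therefore cancels the term $\mu_t-1=-1$.
\end{proof}

\begin{lem}\label{other}
$\displaystyle\sum_{R_t\text{ not exceptional}}(\mu_t-3)\geq-(d-d_0+z)$.
\end{lem}

\begin{proof}
By \eqref{nonexc} and Lemma \ref{rat}, it suffices to show that at most $d-d_0+z$ components of $B$ are contracted.

Give each $\iota$-fixed singular point of $Y$ weight $1$ if its image in $X$ is singular, and weight $\frac12$ otherwise. A point of the second kind contributes $(n-1)/n\geq\frac12$ to $z$. So the total weight is at most $d-d_0+z$. Give each odd crossing half the weight of the point below it; there are at most two crossings over each point.

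A contracted component of $B$ has $s_1\geq3$. If $s_1\geq4$, it receives weight at least $1$. If $s_1=3$, it is a $(-2)$-curve on $W$. At most one of its odd crossings lies over a smooth point of $X$, since otherwise its image in $S$ would have nonnegative self-intersection. Again it receives weight at least $1$.
\end{proof}

\begin{thm}\label{main}
Let $l_0$ be the number of exceptional curves not contracted by $W\to\Smin$. Then
$$3P^2+PD+2l_0\leq24\chi\,.$$
\end{thm}

\begin{proof}
We have $K_W(3K_W+D)=3P^2+PD+\sum(\mu_t-3)$. By Proposition \ref{idW}, the number $24\chi-3P^2-PD-2l_0$ equals
$$d+z+\sum_{R_t\text{ exceptional}}(\mu_t-1)+\sum_{R_t\text{ not exceptional}}(\mu_t-3)\,.$$
This is nonnegative by Lemmas \ref{exc} and \ref{other}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Since $P$ is nef, Theorem \ref{main} gives $P^2\leq8\chi$ and
$$0\leq P\Lambda=P^2+P\Delta\leq P^2+PD\leq24\chi-2P^2\,.$$
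By the Hodge index theorem,
\begin{equation}\label{hodge}
\frac{8(g-1)^2}{|G|}=\Lambda^2\leq\frac{(P\Lambda)^2}{P^2}\leq\frac{(24\chi-2P^2)^2}{P^2}\,.
\end{equation}

A free action gives $P^2=8\chi$. Conversely, if $P^2=8\chi$, then $PD=l_0=0$. So $P\Lambda=P^2$ and $\Lambda^2\leq P^2$, that is, $\Lambda(\Lambda-P)\leq0$. But $\Lambda-P$ is the pull-back of an effective $\bbQ$-divisor on $S$ whose support contains the image of $B$ and all $(-1)$-curves. Hence $B=0$ and $S$ is minimal. Now $l_0=0$ says that $X$ is smooth, and the action is free by purity of the branch locus.

We have $P^2\geq1$, and $P^2\geq2\chi-6$ by Noether's inequality. So $P^2\geq\chi/3$, and \eqref{hodge} gives $\Lambda^2\leq4900\chi/3$. By \eqref{hur},
\begin{equation}\label{genus}
g-1=\frac{\Lambda^2}{2\Theta}\leq21\Lambda^2,\qquad|G|=\frac{4(g-1)}\Theta\leq168(g-1)\,.
\end{equation}
This gives the stated bounds. A family of mixed surfaces is determined by the pair $G^0\subset G$ and the monodromy of $C\to C'$. With $g$ and $|G|$ bounded, these data form a finite set which can be enumerated.
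\end{proof}

\begin{rem}\label{sharp}
Let $C\to C'$ be a cyclic \'etale cover of even degree $n$ of a curve of genus $2$, with group $\langle h\rangle$.

The group generated by $(x,x')\mapsto(x',hx)$ acts freely, and gives $|G|=4\chi$ and $g-1=2\chi$. So the bounds cannot be sublinear.

The dihedral group generated by $(h,h^{-1})$ and the exchange of the factors gives an \'etale cover of degree $n$ of the symmetric square of $C'$ (cf.\ \cite{Pig20}). This is an abelian surface blown up at $n$ points. So there are infinitely many families of mixed surfaces with $p_g=1$ and $q=2$.
\end{rem}

\section{The minimal model}\label{s4}

In the remaining sections $S$ is a mixed q.e.\ surface of general type. Then $\Phi=0$, $f=2d$ and $W=S$. The first lemma iterates the argument of \cite[Theorem 4.5]{FP15}.

\begin{lem}\label{lift}
The locus contracted by $S\to\Smin$ is disjoint from $N$, and its preimage in $T$ consists of two disjoint copies of it.
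\end{lem}

\begin{proof}
On a surface of general type, a $(-1)$-curve meets the union of the $(-2)$-curves at most once \cite[Proposition 4.3, Corollary 4.4]{FP15}. Since $N$ is divisible by $2$, every $(-1)$-curve is disjoint from $N$. The same argument applies after each blow-down. So $\pi$ is \'etale over the contracted locus, whose connected components are simply connected.
\end{proof}

\begin{lem}\label{bican}
If $q(S)=0$ and $r\geq4$, then $|2K_S|$ contains a divisor supported on the exceptional curves and the images of the $Z_j$.
\end{lem}

\begin{proof}
Put $V_1=\alpha_1^*\pp-2\sum Z_j-E$ and $V_2=\iota^*V_1$. These divisors are effective because $m_j\geq2$. By Lemma \ref{split},
$$2K_T=\alpha_1^*(2K_{\bbP^1}+\pp)+\alpha_2^*(2K_{\bbP^1}+\pp)+V_1+V_2\,.$$
Let $\omega$ be the section of $2K_{\bbP^1}+\pp$ with divisor $(r-4)p_1$. Then $\alpha_1^*\omega\otimes\alpha_2^*\omega$ is a holomorphic $\iota$-invariant bicanonical form on $T$. Its zeros lie in the fibres over $\pp$. It descends to the smooth locus of $T/\iota$, and extends to $S$ because $T/\iota$ has only nodes.
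\end{proof}

This proof does not use the hypothesis that $S$ is of general type.

\begin{proof}[Proof of Theorem B]
(1) If $\pi_1(S)$ is infinite, so is $\pi_1(T)=\pi_1(Y)$. By the structure theorem of \cite{BCGP12}, this group has a subgroup of finite index which is a product of two surface groups. So some finite \'etale cover $T^\circ\to T$ has a nonzero holomorphic $1$-form.

The surface $T^\circ$ resolves a quotient $(\bbH\times\bbH)/\Gamma$, where $\Gamma$ preserves the factors and contains a product of two cocompact surface groups with finite index. The pull-back of the form is therefore a sum of invariant forms on the two factors. Hence, for some $i$, the curve $\bbH/\mathrm{pr}_i(\Gamma)$ has positive genus.

A $(-1)$-curve of $S$ would lift to two rational curves on $T$, exchanged by $\iota$ and not contained in $E$. One of them is not contracted by $\alpha_i$. It lifts to $T^\circ$ and dominates $\bbH/\mathrm{pr}_i(\Gamma)$, which is impossible.

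(2) Every contracted curve lies in the base locus of $|2K_S|$, so the first assertion follows from Lemma \ref{bican}. A $(-1)$-curve of $S$ is not exceptional, so it is the image of some $Z_j$, and this $Z_j$ is a $(-1)$-curve by Lemma \ref{lift}. Conversely, if $Z_j$ is a $(-1)$-curve, then $K_S$ is negative on its image by \eqref{pull}. We conclude by \eqref{fib}.
\end{proof}

\begin{ex}\label{nonmin}
Let $m\geq6$ be even, and let $C$ be a smooth plane curve $x_2^m=F(x_0,x_1)$. Let $\tau$ multiply $x_2$ by a primitive $m$-th root of unity. The map $(x,x')\mapsto(x',\tau x)$ generates a cyclic group $G$ of order $2m$. Its only involution lies in $G^0$, so the action is q.e. Here $r=m$, each $Z_j$ is rational, and each $\Sigma_j$ consists of $m$ points of type $C_{m,1}$. We find
$$2K_S^2=K_T^2=2m(m-3)^2-m(m-2)^2>0\,.$$
Together with Lemma \ref{bican}, this shows that $S$ is of general type. By Theorem B it is not minimal.
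\end{ex}

\section{The classification}\label{s5}

In this section $p_g(S)=0$, hence $q(S)=0$, and $r\geq4$. The surface $T$ is of general type, and $\chi(\OO_T)=2-d/2$ by \eqref{chiT}. So $d\in\{0,2\}$. By Theorem B we have to show that no $Z_i$ is a $(-1)$-curve.

We first write $\chi(\OO_T)$ as a sum over the fibres. For $y\in\Sigma_j$ put
$$c_y=\frac{3m_j}2\Big(1-\frac1n\Big)-\vartheta_y,\qquad\lambda_j=(3m_j-6)(g_j-1)+\sum_{y\in\Sigma_j}c_y\,.$$
By \eqref{fib}, $\lambda_j=3(g-1)-6(g_j-1)-\sum_{\Sigma_j}\vartheta_y$. Substituting $(g-1)^2/|G^0|=(g-1)\Theta/2$ in \eqref{inv}, and using \eqref{fib} for each $(g-1)/m_j$, we obtain
\begin{equation}\label{sum}
3(r-4)(g-1)+\sum_j\lambda_j=12\chi(\OO_T)\leq24\,.
\end{equation}
If $m_j=2$, then $\lambda_j=3k_j/2\geq0$.

We call $y\in\Sigma_j$ a \emph{node} if $n=2$, and \emph{full} if it has type $C_{m_j,1}$. Put $c(m)=\frac{m+3}2-\frac2m$.

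\begin{lem}\label{points}
Let $m=m_j\geq3$ and $y\in\Sigma_j$. Then $c_y=c(m)$ if $y$ is full, $c_y=3m/4$ if $y$ is a node, and $c_y\geq m-\frac23$ otherwise. If $n=m\geq4$ and $a\neq1$, then $c_y\geq m+1$.

In particular $c_y\geq c(m)$ always, and $c_y\geq3m/4$ if $y$ is not full.
\end{lem}

\begin{proof}
If $a=1$, then $\vartheta_y=(n-1)(n-2)/n$. For the type $C_{3,2}$ we have $\vartheta_y=-\frac23$.

If $a\neq1$ and $n\geq4$, we claim that $\vartheta_y\leq(n-5)/2$. The determinant $n$ of the string is a polynomial in the $b_i-2$ with nonnegative coefficients. Its constant and linear terms give $n\geq\ell+1+\ell\sum(b_i-2)$. If $\ell=2$, then $\sum(b_i-3)\leq(n-7)/2$ and $a+a'=b_1+b_2\leq n$. If $\ell\geq3$, then $\sum(b_i-3)\leq(n-13)/3$ and $a+a'<2n$. The claim follows in both cases.

This settles the cases $n=m$ and $n=2$. In general $c_y\geq(1-\frac1n)(\frac{3m}2-n+2)$. This function of $n$ is concave, and it is at least $m-\frac23$ at both ends of the range $3\leq n\leq m/2$.
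\end{proof}

\begin{lem}\label{rows}
Let $m=m_j\geq3$.
\begin{enumerate}
\item If $g_j\geq1$, then $\lambda_j\geq g-1+k_j$.
\item If $g_j=0$ and $k_j\geq6$, then $\lambda_j\geq11$.
\item If $g_j=0$ and $k_j=5$, then $\lambda_j\geq\frac{17}2$, and $\lambda_j>9$ when $m\geq9$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Use $3m-6\geq m$, $c_y\geq(1-\frac1n)(\frac m2+2)$ and \eqref{fib}.

(2) We have $\lambda_j\geq6-3m+6c(m)=15-12/m$.

(3) If at least two points are not full, then $\lambda_j\geq\frac{21}2-\frac6m$. If four are full and the fifth is neither full nor a node, then $\lambda_j\geq\frac{34}3-\frac8m$. In the two remaining cases the integrality of $Z_j^2$ forces $m=5$ or $m=8$, and $\lambda_j=9$.
\end{proof}

Next we study the map $\psi_j=\alpha_2|_{Z_j}\colon C/\varphi(K_j)\to C/G^0$, of degree $\delta_j=|G^0|/m_j$. At a point over $p_h$ its ramification index is $\varepsilon=m_h/n$, where $n=1$ if the point is not in $\Sigma_j$. If $g_j=0$, there are $(r-2)\delta_j+2$ points over $\pp$, and their indices add up to $r\delta_j$. Hence
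\begin{equation}\label{RH}
k_j-4=(r-4)\delta_j+\sum_{\Sigma_j}(\varepsilon-1)+\sum_{\psi_j^{-1}(\pp)\setminus\Sigma_j}(\varepsilon-2)\,.
\end{equation}
All terms on the right are nonnegative, so $k_j\geq4$.

\begin{rem}\label{deck}
Suppose $\psi_j$ is Galois, so that $A=\varphi(K_j)$ is normal in $G^0$. Conjugation on $A$ gives a homomorphism $\upsilon\colon G^0/A\to(\bbZ/m_j)^*$ such that a deck transformation $h$ sends a point of type $C_{n,a}$ to one of type $C_{n,\upsilon(h)a}$.
\end{rem}

\begin{lem}\label{free}
Assume $d=0$. Then $g$ is odd and every $\delta_j$ is even. If $m=m_j\geq3$, $g_j=0$ and $k_j\leq5$, then one of the following holds.
\begin{enumerate}
\item[(i)] The signature is $(2,2,2,m)$, $\delta_j=4$, and $\Sigma_j$ consists of four points over $(p_j,p_j)$, with $n=m$.
\item[(ii)] The signature is $(2,2,b,m)$, $\delta_j=2$, and the points of $\Sigma_j$ have $n=m,m,b,b$.
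\item[(iii)] The signature is $(2,2\nu,b,m)$ with $\nu\geq2$, $\delta_j=2$, and the points of $\Sigma_j$ have $n=m,m,b,b,\nu$.
\end{enumerate}
In (ii) and (iii) the first pair lies over $(p_j,p_j)$ and the second over $(p_j,p_h)$, where $h\neq j$ and $m_h=b$. In (ii) we have in addition:
\begin{itemize}
\item if $b=m$, then $Z_h$ also satisfies (ii);
\item if $3\leq b<m$, then no point of $\Sigma_j$ is full, $\lambda_j\geq m+\frac{20}3$, and $k_h\geq6$.
\end{itemize}
\end{lem}

\begin{proof}
Since $d=0$, no element of $G\setminus G^0$ has a fixed point. Take one of $2$-power order, $(x,x')\mapsto(h_1x',h_2x)$. Then $\sigma=h_1h_2$ has $2$-power order, and it has no fixed point $x\in C$, as $(x,h_2x)$ would be fixed. If $\sigma$ has order $2$, then $g$ is odd. Otherwise Hurwitz's formula shows that $g-1$ has the parity of the number of $\sigma$-orbits of length $2$. The local monodromies of $C\to C/\langle\sigma\rangle$ lie in $\langle\sigma^2\rangle$ and have product $1$. Those generating $\langle\sigma^2\rangle$ correspond to the orbits of length $2$, and are even in number. So $g$ is odd.

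The involution $\iota$ pairs off the points of $Y$ over $(p_j,p_j)$, that is, the points of $\psi_j^{-1}(p_j)$, and it preserves $\varepsilon$. So $\delta_j$ is even, and these points make an even contribution to \eqref{RH}. Under our hypotheses this forces $r=4$, and all these points lie in $\Sigma_j$ and have $\varepsilon=1$. Hence $\delta_j\in\{2,4\}$. If $\delta_j=2$, the two branch points of $\psi_j$ give (ii) or (iii).

If $\delta_j=4$, at least two of the other three fibres over $\pp$ miss $\Sigma_j$. There $\varepsilon$ is constant, divides $4$ and is at most $3$. So the monodromy consists of double transpositions at these two points, and hence at the third. The two points of the third fibre have the same $n$, so neither is in $\Sigma_j$. This is (i).

In (ii), the group $A=\varphi(K_j)$ has index $2$ and contains $K_j$ and $K_h$. So $A=K_j$, and its subgroup $K_h$ is normal in $G^0$ and $\varphi$-invariant. If $b=m$, then $\psi_h=\psi_j$. If $b<m$, then $\Sigma_h$ contains $2m/b\geq4$ points over $(p_h,p_h)$ and two over $(p_h,p_j)$. If moreover one point of the first pair were full, both would be. Then $Z_j^2\in\bbZ$ would give $m=2b$, and \eqref{fib} would give the even genus $g=m-2$. So for $b\geq3$ we get $\lambda_j\geq6-3m+2(m+1)+2(m-\frac23)$.
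\end{proof}

\begin{lem}\label{cycle}
Suppose $Z_i$ and $Z_j$ are $(-1)$-curves, possibly with $i=j$, and let $4\mid n$. Then $Y$ cannot have two points of type $C_{n,n/2-1}$ over $(p_i,p_j)$.
\end{lem}

\begin{proof}
The strings of these points are $[4]$ or $[3,2,\dots,2,3]$. The sum of the two strings and $2Z_i+2Z'_j$ is nef and has intersection number zero with $K_T$. This is impossible on a surface of general type.
\end{proof}

\begin{prop}\label{minimal}
No $Z_i$ is a $(-1)$-curve.
\end{prop}

\begin{proof}
Suppose that $Z_i$ is one, and write $m=m_i$ and $k=k_i\geq4$. The $k$ positive integers $ma/n$ add up to $m$, and they equal $1$ exactly at the full points. So $m\geq k$, the set $\Sigma_i$ contains at most one node, and \eqref{fib} gives
\begin{equation}\label{glow}
2g-2\geq m(k-3)\,.
\end{equation}
The $(-1)$-curves $Z_i$ and $Z'_i$ are disjoint, so $\psi_i^{-1}(p_i)\subset\Sigma_i$. We will also use that $a+a'\geq2\sqrt{n+1}$ when $a\neq1$.

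\smallskip
\emph{Case 1: $k=4$ and $\Sigma_i=\psi_i^{-1}(p_i)$.} By \eqref{RH} the signature is $(2,2,2,m)$, all four points have $n=m$, and $\psi_i$ is Galois with group $\bbZ_2^2$. If no point is full, then $24\geq\lambda_i\geq m+10$. On the other hand $m=\frac12\sum(a+a')\geq4\sqrt{m+1}$, so $m\geq17$, a contradiction.

Thus some point is full. By Remark \ref{deck} the four values of $a$ are the values of $\upsilon$, so $a=a'$ at each point. Since $d\leq2$, the involution $\iota$ exchanges two of the points, and they have the same type. So $\upsilon$ is not injective, and the values of $a$ are $1,1,\frac m2-1,\frac m2-1$. They are prime to $m$, so $4\mid m$. This contradicts Lemma \ref{cycle}.

\smallskip
\emph{Case 2: $d=2$.} We use the notation of Section \ref{s3}. By Lemmas \ref{lift} and \ref{bican}, each $R_t$ lies in $\hat E$ or is the image of a central component, and $\mu_t=\hat Ee_t$. In the central case $\mu_t\geq4$, by \eqref{nonexc} and \eqref{RH}.

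If $R_t\subset\hat E$, then $\mu_t\geq2$. Indeed, $e_t$ contains a central $(-1)$-curve $R$, with $\hat ER\geq4$. This curve meets the other components of $e_t$ once or twice, and in the second case it has multiplicity at least $2$ in $e_t$. So the components of $\hat E$ outside $e_t$ contribute at least $3$ to $\hat Ee_t$, while those inside contribute $-1$.

Let $c$ be the number of contracted components of $\hat E$, and put $l'=l-2c$. The images of the two middle curves meet $N$, so $l'\geq2$. Put $x=P\hat E$ and $w=\sum(\mu_t-3)\geq1$, the sum running over the central curves. Each $e_t$ lifts to two classes on $T$, so \eqref{idT} reads $3P^2+x+\sum_t(\mu_t-3)=12-l-z$. Hence
\begin{equation}\label{b1}
x+l'+c+z+w\leq9\,.
\end{equation}
On the minimal model of $T$, which has $K^2=2P^2\geq2$, the image of $E$ has canonical degree $2x$. Its self-intersection is therefore at most $2x^2$. Since $E(E+K_T)\geq-2l$, we get $\sum_t\mu_t(\mu_t-1)\leq x^2+x+l$, and so
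\begin{equation}\label{b2}
\sum_{R_t\text{ central}}\mu_t(\mu_t-1)\leq x^2+x+l'\,.
\end{equation}

Note that $z\geq1$. If $w\geq2$, the left side of \eqref{b2} is at least $20$. Then \eqref{b1} forces $x=4$, $l'=2$ and $c=0$, contradicting $l\geq k\geq4$.

So $w=1$ and $k=4$. Now \eqref{b1} and \eqref{b2} give $x\geq3$ and $l'+c+z\leq5$. A point of $\Sigma_i$ not over $(p_i,p_i)$ would have its $\iota$-image in another $\Sigma_j$, giving $z\geq2$ and $l\geq5$. But $z\geq2$ implies $l=l'+2c\leq4$. Thus we are in Case 1.

\smallskip
From now on $d=0$, and Lemma \ref{free} applies.

\smallskip
\emph{Case 3: $k=4$.} By Case 1 we are in situation (ii), and $b\geq3$ because there is at most one node. If $b<m$, no point is full, so $m\geq8$ and $\lambda_i>14$. Also $k_h\geq6$ and $g\geq5$, so $\lambda_h\geq10$ by Lemma \ref{rows}. This contradicts \eqref{sum}.

So $b=m$. Consider either $\Sigma_i$ or $\Sigma_h$. If it has at least two full points, then both points of one of its pairs are full, since $\iota$ exchanges the points of the first pair. Then $\upsilon$ is trivial, and each pair consists of two points of the same type. Four full points occur only for $m=4$. Thus for $m\geq7$, Lemma \ref{points} gives
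$$\lambda\geq11-\frac4m\ \text{ always},\qquad\lambda\geq9+c(m)\ \text{ if at most one point is full}.$$
These two bounds add up to more than $24$. So for $m\geq7$ both sets have two full points. For $m\leq6$ the set $\Sigma_i$ has at least two, because $\sum a=m$.

Hence the values of $a$ on $\Sigma_i$ are $1,1,\frac m2-1,\frac m2-1$, with $4\mid m$. By Lemma \ref{cycle}, $m\geq8$ and the last two points lie over $(p_i,p_h)$. Then $\Sigma_h$ consists of their $\iota$-images, which have the same type, and two full points. So $Z_h$ is a $(-1)$-curve, contradicting Lemma \ref{cycle}.

\smallskip
\emph{Case 4: $k=5$.} We are in situation (iii) with $b\geq3$. By \eqref{glow} and parity, $g\geq7$. For the two other indices $j$ with $m_j\geq3$, the set $\Sigma_j$ meets $\iota(\Sigma_i)$, so $k_j\geq2$ by the integrality of $Z_j^2$. The signature excludes (i) and (ii) for these indices. Lemma \ref{rows} now gives $\sum\lambda_j\geq\frac{17}2+8+8$, contradicting \eqref{sum}.

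\smallskip
\emph{Case 5: $k\geq6$.} If $m=6$, there are six full points and $g=10$, which is even. So $m\geq7$, and $g\geq13$ by \eqref{glow} and parity.

We claim that $\lambda_i\geq15$. If $k\geq7$, then $\lambda_i\geq6-3m+7c(m)\geq18$. If $k=6$, some point $y$ is not full, and $\lambda_i\geq\frac{27-m}2-\frac{10}m+c_y$. If $y$ is a node, then $m\geq10$ and $c_y=3m/4$. Otherwise $c_y\geq m-\frac23$, and $c_y\geq8$ if $m=7$. The claim follows in each case.

Every other index $j$ with $m_j\geq3$ has $\lambda_j>9$. This follows from Lemma \ref{rows}(1,2), unless $g_j=0$ and $k_j\leq5$. In that case $3m_j>2g-2$ by \eqref{fib}, so $m_j\geq9$, and Lemma \ref{rows}(3) covers $k_j=5$. If $k_j=4$, then $Z_j$ is in situation (ii) with $h=i$ and $b=m$. Since $k\geq6$ we have $b<m_j$, so $\lambda_j\geq m_j+\frac{20}3$.

By \eqref{sum}, the signature is therefore $(2,2,2,m)$. Since $\delta_i$ is even, the nodes of $\Sigma_i$ over each of the other three branch points are even in number. The same holds over $p_i$, where $\iota$ pairs off the points. So there are no nodes, $\Sigma_i=\psi_i^{-1}(p_i)$, and $k$ is even. By \eqref{RH}, $\sum(\varepsilon-1)=k-4$, so at least two points have $n\leq m/2$. Hence $m\geq k+2$ and
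$$24\geq\lambda_i\geq m+\frac{32}3-\frac8m+(k-6)c(m)\,.$$
It follows that $k=6$, that the three pairs have $n=m,m,m/2$, and that $m\in\{8,10,12\}$. We have
$$m=(a_1+a_1')+(a_2+a_2')+2(a_3+a_3')\,.$$
If $a_1$ or $a_2$ differs from $1$, then $m\geq6+2\sqrt{m+1}$. If $a_3\neq1$, then $m\geq4+4\sqrt{m/2+1}$. Both inequalities fail for these values of $m$. So $m=8$, and there are two points of type $C_{4,1}$ over $(p_i,p_i)$. This contradicts Lemma \ref{cycle}.
\end{proof}

\begin{proof}[Proof of Theorem C]
If $r\geq4$, then $S$ is minimal by Proposition \ref{minimal} and Theorem B. So $K_S^2>0$, and $S$ belongs to one of the families of \cite[Theorem A]{FP15}. Those with $r\geq4$ are the nine in Table \ref{nine}.

A surface outside the $17$ families has $K_S^2\leq0$, so it is not minimal. Thus $r=3$, and $\pi_1(S)$ is finite by Theorem B. For $\chi=1$, \eqref{hodge} and \eqref{genus} give $g-1\leq21\cdot484=10164$. There are finitely many group data with $g$ in this range, and for $r=3$ each determines a single surface.
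\end{proof}

\end{document}
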